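\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\hf}{{\hat f}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\bar{\mathcal B}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
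\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{d}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal tracking sets in averaging]{Optimal tracking sets and converse theorems in averaging with two time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the averaged system $dz/dt=\hf(t,z)$ implies, on the whole positive half-line, about the systems $dx/dt=f(t/\ep,t,x)$ with average $\hf$. N\'u\~nez, Obaya and Rodr\'{\i}guez proved that the solutions track the inflated fibers of a local attractor of the averaged skewproduct flow. We replace the attractor hypothesis by a necessary and sufficient condition, identify the smallest tracked set, and compute the worst asymptotic distance to an arbitrary family of sets. These bounds are attained by generic zero-mean forcing. If $\hf$ is recurrent, then a compact invariant set is tracked from nearby initial data if and only if it is a local attractor, and the optimal error without inflation equals the oscillation of its fiber map. So inflation can be removed if and only if that map is continuous. Both equivalences fail over every base whose limit set is not minimal. Finally, outside a set of times of bounded total length, the solutions track the chain recurrent part of the optimal set.
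\end{abstract}
\maketitle

\section{Introduction}
We study the long-time behavior of the $n$-dimensional system
\[
 \frac{dx}{d\tau}=\ep\,f(\tau,\ep\tau,x)
\]
for small $\ep>0$. Its vector field oscillates in the fast time $\tau$ and is modulated in the slow time $t=\ep\tau$, in terms of which the system reads
\begin{equation}\label{eq:two}
 \frac{dx}{dt}=f(t/\ep,t,x)\,.
\end{equation}
When $f$ has a mean value $\hf(t,x)$ with respect to $\tau$, the solutions of \eqref{eq:two} are close, on slow time intervals of bounded length, to those of the averaged system
\begin{equation}\label{eq:av}
 \frac{dz}{dt}=\hf(t,z)\,.
\end{equation}
Our purpose is to determine exactly what \eqref{eq:av} implies about \eqref{eq:two} for all $t\ge0$.

The averaging principle on bounded intervals is classical \cite{BM,SVM}, and a version adapted to \eqref{eq:two} is proved in \cite{NOR1}. Its extensions to the half-line rest on some attraction in the averaged system: an exponentially stable equilibrium in the theorem of Eckhaus and S\'anchez-Palencia (see \cite{SVM}), or input-to-state stability in Teel {\em et al.}~\cite{TMN}. A related theory for the fast variable of a singularly perturbed system is due to Longo {\em et al.}~\cite{LOS}.

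The closest result to ours is Theorem 4.2 of N\'u\~nez, Obaya and Rodr\'{\i}guez \cite{NOR}. Suppose that the skewproduct flow induced by \eqref{eq:av} over the hull of $\hf$ has a local attractor $\mA$ which projects onto the whole hull, and that $(\hf,\hat x)$ lies in its basin. The theorem asserts that, for all $\sigma,\delta>0$, the solution of \eqref{eq:two} starting at $\hat x$ satisfies
\[
 \dist\big(x_\ep(t,\hat x),\,\mA^{[\delta]}_{\hf{\cdot}t}\big)\le\sigma
 \qquad\text{for $t\ge t_0(\sigma,\delta)$ and $0<\ep<\ep_0(\sigma,\delta)$}\,.
\]
Here the inflated fiber $\mA_\w^{[\delta]}$ is the union of the fibers over the points within $\delta$ of $\w$. It also asserts that $\delta=0$ is allowed when the fiber map $\w\mapsto\mA_\w$ is continuous, and \cite[Example 5.4]{NOR} exhibits one discontinuous fiber map for which it is not. Three questions remain. Is an attractor needed? Which is the smallest tracked set? When precisely can the inflation be removed?

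Our main result, Theorem \ref{th:main}, assumes neither an attractor nor any recurrence. Let $\mR_\eta(t)$ be the set reached at time $t$, from the given initial data, by the curves which solve \eqref{eq:av} up to an error $\eta$ in the derivative. The solutions of every system with average $\hf$ are uniformly bounded for small $\ep$ if and only if these sets are uniformly bounded for some $\eta>0$. In that case they define a compact invariant set $\mT$ whose inflated fibers are always tracked, and no smaller compact set has this property. Moreover, the worst asymptotic distance from the solutions to any family of sets $(\mD_t)$ is exactly
\[
 \lim_{\eta\to0^+}\limsup_{t\to\infty}\,\dist\big(\mR_\eta(t),\mD_t\big)\,.
\]
The extremal behavior is typical. It occurs for $f=\hf(t,x)+p(\tau)$ with a generic almost periodic $p$ of mean zero, and also for a generic modulated harmonic forcing. Example \ref{ex:noattr} computes the optimal family for an equation to which none of the tracking results of \cite{NOR} applies.

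We then turn to attractors. The set $\mT$ lies in every local attractor which attracts the initial data, so the theorem of \cite{NOR} is recovered. If $\hf$ is recurrent, or just has a minimal $\w$-limit set, then $\mT$ is the intersection of these attractors, and hence the attractor hypothesis is necessary. For a general $\hf$ this is false on the hull, but true on a suitable extension of it (Theorem \ref{th:attr}). In the recurrent case we prove the converses of both parts of the theorem of \cite{NOR}, and we show that the optimal error without inflation is the oscillation of the fiber map (Theorem \ref{th:rec}). These converses fail over every base whose limit set is not minimal (Example \ref{ex:nonmin}).

An additional result, Theorem \ref{th:chain}, replaces $\mT$ by its chain recurrent part, at the price of an exceptional set of times whose total length is bounded independently of $\ep$. We prove the optimality of this smaller set only when the limit set of the base is minimal. All our lower bounds hold along sequences $\ep_k\to0$, which is what the failure of tracking means; we do not claim them for every small $\ep$.

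Several of the tools are known. Treating fast oscillations as a small persistent perturbation goes back to Bogoliubov \cite{BM} and is systematic in \cite{TMN}. The sets $\mR_\eta(t)$ are the reachable sets of the inflated differential inclusion studied in \cite{GK,KLR}, and inflated fibers come from \cite{WLK}. For autonomous flows, the link between stability under persistent perturbations and intersections of attractors is due to Seibert \cite{Se} and Conley \cite{Co}; see also \cite{AS,Hu}. Their theory does not apply directly here, because a perturbation of \eqref{eq:av} moves only the fiber variable, whereas an attractor must also withstand jumps in the base. Chains without base jumps are studied by Colonius and Fabbri \cite{CF}. For quasiperiodically forced circle maps, Bjerkl\"ov and J\"ager \cite{BJ} obtain a trapping annulus from robustness under fiber perturbations, a one-dimensional precedent of Theorem \ref{th:attr}(ii). We bridge the gap by means of the continuity points of a semicontinuous fiber map, a familiar device for minimal flows \cite{SY}. The chain recurrence of limits of approximate orbits is also a classical theme \cite{BH,Co}.

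Section \ref{sec:2} collects notation and standard facts. Section \ref{sec:3} states the hypotheses, constructs $\mT$, and compares the solutions of \eqref{eq:two} with the approximate solutions of \eqref{eq:av} in both directions. The main theorem and the converse results are proved in Section \ref{sec:4}, and their scope is examined in Section \ref{sec:5}. Section \ref{sec:6} deals with the chain recurrent set.

\section{Preliminaries}\label{sec:2}
We write $\R_+:=[0,\infty)$ and $\mB_r:=\{x\in\R^n\,|\;|x|\le r\}$. In a metric space with distance $\di$, we put $\dist(y,\mD):=\inf_{\bar y\in\mD}\di(y,\bar y)$ and $\dist(\mD_1,\mD_2):=\sup_{y\in\mD_1}\dist(y,\mD_2)$, and $\di^H$ is the Hausdorff distance. Products of two spaces carry the maximum distance.

Let $\W$ be a compact metric space and let $\mK\subset\W\times\R^n$ be nonempty and compact. Its {\em fibers} and {\em inflated fibers} are
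\[
 \mK_\w:=\{x\,|\;(\w,x)\in\mK\}\,,\qquad
 \mK_\w^{[\delta]}:=\bigcup_{\di(\w,\bar\w)\le\delta}\mK_{\bar\w}\,.
\]
It follows from the definitions that
\begin{equation}\label{eq:infl}
 \dist\big((\w,x),\mK\big)\le\delta\quad\Longleftrightarrow\quad\dist\big(x,\mK^{[\delta]}_\w\big)\le\delta\,.
\end{equation}
The {\em fiber map} $\w\mapsto\mK_\w$, defined on the projection of $\mK$, is upper semicontinuous. Hence it is continuous for $\di^H$ at the points of a residual, and so nonempty, subset of this projection \cite[Theorem 1.4.13]{AF}. If the projection is $\W$, the {\em oscillation} of the fiber map is
\[
 \osc\mK:=\lim_{\delta\to0^+}\sup_{\w\in\W}\dist\big(\mK_\w^{[\delta]},\mK_\w\big)
 =\lim_{\delta\to0^+}\sup_{\di(\w,\bar\w)\le\delta}\di^H(\mK_\w,\mK_{\bar\w})\,.
\]
It vanishes if and only if the fiber map is continuous.

Let $\phi$ be a continuous local flow on a locally compact metric space. A {\em local attractor} is a nonempty compact invariant set $\mA$ with a neighborhood $\mN$ such that $\phi_t$ is defined on $\mN$ for all $t\ge0$ and $\dist(\phi_t(\mN),\mA)\to0$ as $t\to\infty$. A {\em $(\delta,T)$-chain} from $q_0$ to $q_m$, with $m\ge1$, consists of points $q_0,\dots,q_m$ and times $t_i\ge T$ with $\di(\phi_{t_i}(q_{i-1}),q_i)<\delta$. A point of a compact invariant set $\mK$ is {\em chain recurrent in $\mK$} if, for all $\delta,T>0$, a $(\delta,T)$-chain with points in $\mK$ joins it to itself. Two such points are in the same {\em chain component} if they can be joined in this way in both directions. We use these standard facts (see \cite[Chapter II]{Co}).
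\begin{itemize}
\item[(a)] If $\mK\ne\emptyset$ is compact and positively invariant, then $\bigcap_{t\ge0}\phi_t(\mK)$ is nonempty and compact, and it is the largest invariant subset of $\mK$. It is a local attractor if it lies in the interior of $\mK$.
\item[(b)] A local attractor contains every orbit which converges to it as $t\to-\infty$.
\item[(c)] The chain recurrent set of a nonempty compact invariant set is nonempty, compact and invariant, and so is each chain component. A local attractor which meets a chain component contains it.
\end{itemize}
A compact invariant set is {\em minimal} if it is nonempty and has no nonempty proper compact invariant subset. Then all its forward and backward semiorbits are dense in it. Every nonempty compact invariant set contains a minimal one.

\section{Hypotheses, skewproduct flows, and approximate solutions}\label{sec:3}
\subsection{The hypotheses on $f$}
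The maps $f\colon\R_+\times\R_+\times\R^n\to\R^n$ that we consider satisfy the following conditions for every $r>0$:
\begin{itemize}
\item[\bf f1] $f$ is continuous and bounded on $\R_+\times\R_+\times\mB_r$;
\item[\bf f2] there are $L>0$ and a nondecreasing map $\theta$ with $\theta(0^+)=0$ such that, on this set, $|f(\tau,t_1,x_1)-f(\tau,t_2,x_2)|\le\theta(|t_1-t_2|)+L|x_1-x_2|$;
\item[\bf f3] $\frac1T\int_\tau^{\tau+T}f(s,t,x)\,ds\to\hf(t,x)$ as $T\to\infty$, uniformly on this set.
\end{itemize}
These are the four conditions of \cite{NOR}, restricted to $t\ge0$ and with the last two merged. The average $\hf$ inherits the bounds in {\bf f1} and {\bf f2}. We fix $\hf$, and call $\mF$ the set of all the maps satisfying {\bf f1}--{\bf f3} with this average. The maximal solutions of \eqref{eq:two} and \eqref{eq:av} with value $\hat x$ at $t=0$ are $x_\ep(t,\hat x)$ and $z(t,\hat x)$.

The letter $\mP$ stands for either of the following Banach spaces, with the supremum norm:
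\begin{itemize}
\item[-] the almost periodic maps $p(\tau,t)=p(\tau)\in\R^n$ with mean value zero;
\item[-] the maps $p(\tau,t)=a(t)\cos\tau+b(t)\sin\tau$, where $a,b\colon\R_+\to\R^n$ are continuous and tend to $0$ as $t\to\infty$.
\end{itemize}
In both cases $\hf+p\in\mF$ for all $p\in\mP$. A property holds {\em for generic forcing} if it holds for $f=\hf+p$ with $p$ in a residual subset of $\mP$. All our statements are valid for both spaces.

\begin{lemma}\label{le:rich}
Given $\ep>0$ and a continuous map $u\colon[0,T]\to\R^n$, there is $p\in\mP$ with $\|p\|\le\max|u|$ and $p(t/\ep,t)=u(t)$ for $t\in[0,T]$.
\end{lemma}
\begin{proof}
Extend $u$ continuously so that it vanishes outside $(-1,T+1)$, without increasing $\max|u|$. For the second space, take $p(\tau,t):=u(t)\cos(\tau-t/\ep)$. For the first one, take $p(\tau):=\tilde u(\ep\tau)$, where $\tilde u$ equals $u$ on $[-1,T+1]$, is odd about $T+1$, and has period $2(T+2)$.
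\end{proof}

\subsection{The skewproduct framework}
A {\em base} for $\hf$ consists of a continuous flow $(t,\w)\mapsto\w{\cdot}t$ on a compact metric space $\W$, a point $\w_0\in\W$, and a continuous map $F\colon\W\times\R^n\to\R^n$ such that
\[
 F(\w_0{\cdot}t,x)=\hf(t,x)\qquad\text{for $t\ge0$}
\]
and each $F(\w,\cdot)$ is Lipschitz on $\mB_r$ with a constant $L_r$ independent of $\w$. The main example is the {\em hull} \cite{Sell}: extend $\hf$ to $t<0$ preserving {\bf f1} and {\bf f2}, let $\W$ be the closure of its time shifts in the compact-open topology, and put $\w_0:=\hf$ and $F(\w,x):=\w(0,x)$. The map $\hf$ is {\em recurrent} if its hull is minimal.

From now on a base is fixed, and $\W_+$ is the $\w$-limit set of $\w_0$. The equations $z'=F(\w{\cdot}t,z)$ define a local skewproduct flow $\pi$ on $\W\times\R^n$.

\begin{defi}
A {\em limit attractor} is a local attractor $\mA$ of the restriction of $\pi$ to $\W_+\times\R^n$. It {\em captures} $\mX\subset\R^n$ if, for each $\hat x\in\mX$, the solution $z(t,\hat x)$ exists on $\R_+$ and $\dist(\pi_t(\w_0,\hat x),\mA)\to0$ as $t\to\infty$.
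\end{defi}
If $(\w_0,\hat x)$ is in the basin of a local attractor $\mA$ of $\pi$, then $\mA\cap(\W_+\times\R^n)$ is a limit attractor which captures $\hat x$. If $\W$ is minimal, the two kinds of attractors coincide.

\subsection{Approximate solutions and the set $\mT$}
An {\em $\eta$-solution over $\w$} is a locally absolutely continuous curve $y$, defined on an interval, with $|y'(t)-F(\w{\cdot}t,y(t))|\le\eta$ almost everywhere. When $\w$ is not mentioned, it is $\w_0$ and the interval lies in $\R_+$.

\begin{lemma}\label{le:basic}
Let $T,\sigma>0$.
\begin{itemize}
\item[\rm(i)] Let $\mN$ be a compact set on which $\pi_T$ is defined. There is $\gamma>0$ such that, if $q\in\mN$ and $y$ is a $\gamma$-solution over $\w$ on $[0,t]\subseteq[0,T]$ with $\di((\w,y(0)),q)\le\gamma$, then $\di((\w{\cdot}t,y(t)),\pi_t(q))\le\sigma$.
\item[\rm(ii)] Let $y'=\hf(t,y)+u(t)$ on $[0,T]$, with $u$ integrable. There is $\gamma>0$ such that, if $\sup_{t\le T}|\int_0^t(\tilde u-u)\,ds|\le\gamma$, then the solution of $x'=\hf(t,x)+\tilde u(t)$ with $x(0)=y(0)$ exists and satisfies $|x-y|\le\sigma$ on $[0,T]$.
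\item[\rm(iii)] Let $y$ be an $\eta$-solution over $\w$ on $[a,b]\supseteq[a,a+1]$, with $y([a,a+1])\subset\mB_r$, and let $|x-y(a)|\le\rho\le1$. There is an $(\eta+(1+L_{r+1})\rho)$-solution over $\w$ which takes the value $x$ at $a$ and equals $y$ on $[a+1,b]$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertions (i) and (ii) are Gronwall's inequality on a ball containing a neighborhood of the reference solutions; (i) also uses the uniform continuity of $F$ and of the base flow on compact sets. In (iii), take $y(t)+\max(0,a+1-t)\,(x-y(a))$.
\end{proof}

Throughout the paper, $\mX\subset\R^n$ is a nonempty compact set of initial data, possibly a single point.
\begin{defi}
Let $\mR_\eta(t)$ be the set of values $y(t)$ of the $\eta$-solutions on $[0,t]$ with $y(0)\in\mX$. The set $\mX$ is {\em confined} if there are $\eta_0,r_0>0$ such that $\mR_{\eta_0}(t)\subseteq\mB_{r_0}$ for all $t\ge0$.
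\end{defi}
Confinement depends only on $\hf$, and not on the base. Assume it for now. Then each $\eta_0$-solution starting in $\mX$ can be continued to $\R_+$ by an exact solution. For $0<\eta\le\eta_0$, let $\mK_\eta$ be the set of limits of sequences $(\w_0{\cdot}t_k,y_k)$ with $t_k\to\infty$ and $y_k\in\mR_\eta(t_k)$, and define
\[
 \mT:=\bigcap_{0<\eta\le\eta_0}\mK_\eta\subset\W_+\times\mB_{r_0}\,.
\]
Equivalently, $\mT$ is the set of limits of such sequences with $y_k\in\mR_{\eta_k}(t_k)$ and $\eta_k\to0$. By compactness, for each $\sigma>0$ there are $\eta,t_0>0$ such that
\begin{equation}\label{eq:near}
 \dist\big((\w_0{\cdot}t,y),\mT\big)\le\sigma\qquad\text{if $t\ge t_0$ and $y\in\mR_\eta(t)$}\,.
\end{equation}
For a family $\mD=(\mD_t)_{t\ge0}$ of nonempty subsets of $\R^n$, we define
\begin{equation}\label{eq:E}
 E(\mD):=\lim_{\eta\to0^+}\limsup_{t\to\infty}\,\dist\big(\mR_\eta(t),\mD_t\big)\in[0,\infty]\,.
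\end{equation}
Relations \eqref{eq:infl} and \eqref{eq:near} give
\begin{equation}\label{eq:EI}
 E(\mD)\le\lim_{\delta\to0^+}\limsup_{t\to\infty}\,\dist\big(\mT^{[\delta]}_{\w_0{\cdot}t},\mD_t\big)\,.
\end{equation}

\begin{lemma}\label{le:K}
Let $\mX$ be confined and $0<\eta\le\eta_0$.
\begin{itemize}
\item[\rm(i)] $\mK_\eta$ is compact and positively invariant, $\mT$ is compact and invariant, and both project onto $\W_+$.
\item[\rm(ii)] There is $\rho>0$ such that $\pi_1(\w,x)\in\mK_\eta$ if $\w\in\W_+$ and $\dist(x,(\mK_\eta)_\w)\le\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The sets $\mK_\eta$ are compact, increase with $\eta$, and have nonempty fibers over $\W_+$. The exact solution through a point of $\mR_\eta(s)$ at time $s$ belongs to $\mR_\eta(t)\subseteq\mB_{r_0}$ for all $t\ge s$. So the continuity of $\pi$ shows that $\mK_\eta$, and hence $\mT$, is positively invariant. Let $q=\lim(\w_0{\cdot}t_k,y_k(t_k))\in\mT$, where $y_k$ is an $\eta_k$-solution starting in $\mX$, $\eta_k\to0$ and $t_k\to\infty$. Given $s>0$, a subsequence of $(\w_0{\cdot}(t_k-s),y_k(t_k-s))$ converges to some $q'\in\mT$, and $\pi_s(q')=q$ by Lemma \ref{le:basic}(i). Thus $\mT$ is invariant.

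(ii) Take $\gamma\le1$ from Lemma \ref{le:basic}(i) for $\mN=\mK_\eta$ and $T=\sigma=1$. Choose $\rho$ with $2\rho\le\gamma$ and $2\rho\,(1+L_{r_0+2})\le\eta$. Let $(\w,x')=\lim(\w_0{\cdot}t_k,y_k)$ with $t_k\to\infty$ and $y_k\in\mR_\eta(t_k)$, and let $|x-x'|\le\rho$. By the choice of $\gamma$, the point $\pi_1(\w,x)$ exists and, for large $k$, the solution $z_k$ of \eqref{eq:av} with $z_k(t_k)=x$ stays in $\mB_{r_0+1}$ on $[t_k,t_k+1]$. Also $|x-y_k|\le2\rho$ for large $k$. Lemma \ref{le:basic}(iii) provides an $\eta$-solution on $[t_k,t_k+1]$ from $y_k$ to $z_k(t_k+1)$. Hence $z_k(t_k+1)\in\mR_\eta(t_k+1)$, and $\pi_1(\w,x)=\lim\pi_1(\w_0{\cdot}t_k,x)\in\mK_\eta$.
\end{proof}

We add a superscript $\hat x$ to the objects associated with the initial set $\{\hat x\}$.
\begin{lemma}\label{le:point}
If each point of $\mX$ is confined, then $\mX$ is confined, $\mT=\bigcup_{\hat x\in\mX}\mT^{\hat x}$, and $E(\mD)=\sup_{\hat x\in\mX}E^{\hat x}(\mD)$.
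\end{lemma}
\begin{proof}
Assign to each $\hat x$ any number $\eta(\hat x)\in(0,\eta_0^{\hat x}]$. By Lemma \ref{le:basic}(i) and (iii), there is $\gamma(\hat x)>0$ such that every $\gamma(\hat x)$-solution starting within $\gamma(\hat x)$ of $\hat x$ stays within $1$ of $z(t,\hat x)$ for $t\le1$, and coincides for $t\ge1$ with an $\eta(\hat x)$-solution starting at $\hat x$. A finite subcover of $\mX$ yields points $\hat x_i$ and $\eta>0$ such that $\mR_\eta(t)$ is uniformly bounded for $t\le1$ and
\[
 \mR_\eta(t)\subseteq\bigcup_i\mR^{\hat x_i}_{\eta(\hat x_i)}(t)\qquad\text{for $t\ge1$}\,.
\]
So $\mX$ is confined. If $q\notin\bigcup\mT^{\hat x}$, we choose $\eta(\hat x)$ with $q\notin\mK^{\hat x}_{\eta(\hat x)}$, and get $q\notin\mK_\eta$. If $e>\sup E^{\hat x}(\mD)$, we choose $\eta(\hat x)$ with $\limsup_{t\to\infty}\dist(\mR^{\hat x}_{\eta(\hat x)}(t),\mD_t)<e$, and get $E(\mD)<e$. The opposite inclusion and inequality are obvious.
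\end{proof}

\subsection{Two-scale solutions and approximate solutions}
The first proposition says that solutions of \eqref{eq:two} are uniformly close to approximate solutions of \eqref{eq:av}. The second one is a generic converse.

\begin{prop}\label{pr:upper}
Let $\mX$ be confined, $f\in\mF$ and $0<\eta\le\min(\eta_0,1/2)$. There is $\ep_0>0$ such that, if $0<\ep<\ep_0$ and $\hat x\in\mX$, then $x_\ep(t,\hat x)$ exists on $\R_+$, and there is an $\eta$-solution $y$ with $y(0)=\hat x$ and $|x_\ep(t,\hat x)-y(t)|\le\eta$ for all $t\ge0$.
\end{prop}
\begin{proof}
Fix $r>0$. Let $M$, $L$ and $\theta$ be given by {\bf f1} and {\bf f2} on $\mB_r$, and let $\kappa(T)$ be the supremum of the error in {\bf f3}. Put $g:=f-\hf$ and $h:=\sqrt\ep$. For a curve $x$ in $\mB_r$ with Lipschitz constant $M$, let $G(t):=g(t/\ep,t,x(t))$. On an interval $[a,a+h]$, the map $G$ differs from $g(t/\ep,a,x(a))$ by at most $2\theta(h)+2LMh$, and the integral of the latter map has norm at most $h\,\kappa(1/h)$. An interval of length at most $1$ splits into such intervals and a shorter one, on which $|G|\le2M$. Therefore
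\begin{equation}\label{eq:small}
 \Big|\int_a^bG(s)\,ds\Big|\le\gamma(\ep):=\kappa(1/h)+2\theta(h)+2(L+1)Mh
 \qquad\text{if $0\le b-a\le1$}\,,
\end{equation}
and $\gamma(\ep)\to0$ as $\ep\to0^+$.

Now take $r=r_0+1$ and $x=x_\ep(\cdot,\hat x)$, on any interval $[0,t_1]$ on which it stays in $\mB_r$. Define $w(t):=\int_0^te^{s-t}G(s)\,ds$. An integration by parts and \eqref{eq:small} give $|\int_a^be^{s-t}G(s)\,ds|\le2\gamma(\ep)e^{b-t}$ for $0\le b-a\le1$. Summing over $b=t,t-1,\dots$, we get $|w|\le4\gamma(\ep)$. Since $w'=G-w$, the curve $y:=x-w$ satisfies $y(0)=\hat x$ and
\[
 y'-\hf(t,y)=\hf(t,y+w)-\hf(t,y)+w\,.
\]
Choose $\ep_0$ so that $4\gamma(\ep)(1+L_{r+1})\le\eta$ for $\ep<\ep_0$. Then $y$ is an $\eta$-solution and $|x-y|\le\eta$. Confinement gives $|x|\le r_0+1/2$ on $[0,t_1]$. So $x$ never reaches the boundary of $\mB_r$, and the construction is valid on $\R_+$.
\end{proof}

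Let $\mY$ be a set of continuous curves, each defined on some interval $[0,T]$. We call $\mY$ {\em open} if, together with each curve, it contains all the sufficiently close curves on the same interval, for the uniform norm.
\begin{prop}\label{pr:lower}
Let $\mY$ be open, and assume that for every $\eta>0$ it contains an $\eta$-solution starting in $\mX$. Then, for generic forcing, there are arbitrarily small values of $\ep$ for which the restriction of some $x_\ep(\cdot,\hat x)$, with $\hat x\in\mX$, to some interval $[0,T]$ belongs to $\mY$.
\end{prop}
\begin{proof}
Let $\mathcal G_m$ be the set of $p\in\mP$ for which this happens for some $\ep<1/m$. It is open by Lemma \ref{le:basic}(ii), and it suffices to prove that it is dense.

Fix $p_0\in\mP$ and $\eta>0$. Take $y\in\mY$ with $y(0)\in\mX$ and $y'=\hf(t,y)+u(t)$ on $[0,T]$, where $|u|\le\eta$. Let $\gamma$ be given by Lemma \ref{le:basic}(ii) for a $\sigma$ so small that all the curves within $\sigma$ of $y$ are in $\mY$. Choose a continuous $u_1$ with $|u_1|\le\eta$ and $\int_0^T|u_1-u|\,ds\le\gamma/2$. By \eqref{eq:small} applied to $\hf+p_0$, there is $\ep<1/m$ with $|\int_0^tp_0(s/\ep,s)\,ds|\le\gamma/2$ for all $t\le T$. Lemma \ref{le:rich} provides $p_1\in\mP$ with $\|p_1\|\le\eta$ and $p_1(t/\ep,t)=u_1(t)$ on $[0,T]$. For $f=\hf+p_0+p_1$ and this $\ep$, the solution $x_\ep(\cdot,y(0))$ is within $\sigma$ of $y$ on $[0,T]$. Hence $p_0+p_1\in\mathcal G_m$.
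\end{proof}

\section{Tracking the optimal inflated set}\label{sec:4}
Let $f\in\mF$ and let $\mK\subset\W\times\R^n$ be compact. We say that {\em $f$ tracks the inflated fibers of $\mK$ from $\mX$} if, for all $\sigma,\delta>0$, there are $t_0,\ep_0>0$ such that, whenever $0<\ep<\ep_0$ and $\hat x\in\mX$, the solution $x_\ep(t,\hat x)$ exists on $\R_+$ and
\[
 \dist\big(x_\ep(t,\hat x),\,\mK^{[\delta]}_{\w_0{\cdot}t}\big)\le\sigma\qquad\text{for all $t\ge t_0$}\,.
\]
By \eqref{eq:infl}, this means that $\dist((\w_0{\cdot}t,x_\ep(t,\hat x)),\mK)\to0$ as $(\ep,t)\to(0,\infty)$, uniformly on $\mX$. If $\mX$ is confined, the {\em tracking error} of a family $\mD=(\mD_t)_{t\ge0}$ of nonempty sets is
\[
 E_f(\mD):=\lim_{m\to\infty}\sup\big\{\dist(x_\ep(t,\hat x),\mD_t)\,\big|\;0<\ep<1/m,\ t>m,\ \hat x\in\mX\big\}\,.
\]
Thus, tracking the fibers of $\mK$ without inflation means that $E_f((\mK_{\w_0{\cdot}t}))=0$.

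\begin{theorem}\label{th:main}
Let $\mX\subset\R^n$ be nonempty and compact.
\begin{itemize}
\item[\rm(i)] If $\mX$ is not confined, then for generic forcing there are $\ep_k\to0$, $t_k\ge0$ and $\hat x_k\in\mX$ with $|x_{\ep_k}(t_k,\hat x_k)|\to\infty$.
\end{itemize}
Assume now that $\mX$ is confined.
\begin{itemize}
\item[\rm(ii)] Every $f\in\mF$ tracks the inflated fibers of $\mT$ from $\mX$. In addition, the solutions starting in $\mX$ stay in $\mB_{r_0+1}$ for all $t\ge0$ if $\ep$ is small enough.
\item[\rm(iii)] For generic forcing, $\mT$ is the set of all the limits of sequences of the form $(\w_0{\cdot}t_k,x_{\ep_k}(t_k,\hat x_k))$ with $\ep_k\to0$, $t_k\to\infty$ and $\hat x_k\in\mX$. For such an $f$, the inflated fibers of a compact set $\mK$ are tracked from $\mX$ if and only if $\mT\subseteq\mK$.
\item[\rm(iv)] Let $\mD$ be any family of nonempty sets. Then $E_f(\mD)\le E(\mD)$ for every $f\in\mF$, and $E_f(\mD)=E(\mD)$ for generic forcing. (The residual set depends on $\mD$.)
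\end{itemize}
\end{theorem}
\begin{proof}
Assertion (ii) follows from Proposition \ref{pr:upper} and \eqref{eq:near}. The same proposition gives $\dist(x_\ep(t,\hat x),\mD_t)\le\eta+\dist(\mR_\eta(t),\mD_t)$ for small $\ep$ and all $t\ge0$, which proves the inequality in (iv).

For the remaining assertions, we apply Proposition \ref{pr:lower} to countably many open sets of curves $y\colon[0,T]\to\R^n$, and intersect the residual sets obtained. Below, $m$ ranges over $\N$.

For (i), take the curves with $|y(T)|>m$. The hypothesis of the proposition holds because $\mX$ is not confined.

For (iii), take the curves with $T>m$ and $(\w_0{\cdot}T,y(T))\in\mO$, where $\mO$ ranges over the members of a countable basis of $\W\times\R^n$ which meet $\mT$. The hypothesis holds because $\mT\subseteq\mK_\eta$ for all $\eta$. So every point of $\mT$ is a limit of the stated form, and by (ii) there are no other limits. The last claim of (iii) follows at once.

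For (iv), take the curves with $T>m$ and $\dist(y(T),\mD_T)>e$, where $e<E(\mD)$ is rational. The hypothesis holds because $\limsup_{t\to\infty}\dist(\mR_\eta(t),\mD_t)>e$ for all $\eta$. We obtain $E_f(\mD)\ge e$ for all these $e$.
\end{proof}

\subsection{The role of local attractors}
An {\em extension} of the base $(\W,\w_0,F)$ is a base $(\W',\w_0',F')$ together with a continuous map $\W'\to\W$ which commutes with the flows, sends $\w_0'$ to $\w_0$, and pulls $F$ back to $F'$. The set $\mT$ depends on the base, while $E(\mD)$ does not.

\begin{theorem}\label{th:attr}
Let $\mX\subset\R^n$ be nonempty and compact.
\begin{itemize}
\item[\rm(i)] If a limit attractor $\mA$ captures $\mX$, then $\mX$ is confined and $\mT\subseteq\mA$.
\item[\rm(ii)] If $\mX$ is confined and $\W_+$ is minimal, then $\mT$ is the intersection of a decreasing sequence of limit attractors which capture $\mX$.
\item[\rm(iii)] If $\mX$ is confined, then every base has an extension on which the conclusion of {\rm(ii)} holds and \eqref{eq:EI} is an equality for every family $\mD$.
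\end{itemize}
\end{theorem}
\begin{proof}
(i) We adapt the induction used in \cite[Theorem 4.2]{NOR}. By Lemma \ref{le:point}, we can assume that $\mX=\{\hat x\}$. Take $\mu>0$ such that $\mA$ attracts the compact set $\mN:=\{q\in\W_+\times\R^n\,|\;\dist(q,\mA)\le2\mu\}$, and fix $\sigma\in(0,\mu]$. Choose successively:
\begin{itemize}
\item[-] $T>0$ with $\dist(\pi_t(\mN),\mA)\le\sigma/2$ for $t\ge T$;
\item[-] $\gamma\le\mu$, given by Lemma \ref{le:basic}(i) for $\mN$, $2T$ and $\sigma/2$;
\item[-] $s_0$ with $\dist(\pi_{s_0}(\w_0,\hat x),\mA)\le\sigma/2$ and $\dist(\w_0{\cdot}s,\W_+)\le\gamma$ for $s\ge s_0$;
\item[-] $\eta\le\gamma$ such that the $\eta$-solutions starting at $\hat x$ stay within $\sigma/2$ of $z(t,\hat x)$ for $t\le s_0$.
\end{itemize}
Let $y$ be one of these $\eta$-solutions and $P(t):=(\w_0{\cdot}t,y(t))$. Suppose that $s\ge s_0$ and $\dist(P(s),\mA)\le\sigma$, as is the case for $s=s_0$. Then $P(s)$ is within $\gamma$ of a point of $\mN$. So, as long as $y$ is defined, $P(s+t)$ is within $\sigma/2$ of $\pi_t(\mN)$ for $t\in[0,2T]$, and hence within $\sigma$ of $\mA$ for $t\in[T,2T]$. Applying this to $s=s_0,s_0+T,s_0+2T,\dots$, we see that $y$ has a bound independent of $y$, and that $\dist(P(t),\mA)\le\sigma$ for $t\ge s_0+T$. So $\hat x$ is confined and $\dist(\mT,\mA)\le\sigma$. Since $\sigma$ is arbitrary, $\mT\subseteq\mA$.

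(ii) Let $\eta_j:=\eta_0/j$ and $\mA_j:=\bigcap_{t\ge0}\pi_t(\mK_{\eta_j})$. By Lemma \ref{le:K}(i) and fact (a), these sets decrease and $\mT\subseteq\mA_j\subseteq\mK_{\eta_j}$. So their intersection is $\mT$. By \eqref{eq:near}, $\mA_j$ captures $\mX$ if it is a limit attractor. We fix $j$, write $\mK:=\mK_{\eta_j}$, and prove that $\mA_j$ is a limit attractor under the sole assumption
\begin{equation}\label{eq:cont}
 \text{every minimal subset of $\W_+$ contains a continuity point of $\w\mapsto\mK_\w$}\,.
\end{equation}
This assumption holds if $\W_+$ is minimal, since a continuity point always exists.

Let $q=(\w,x)\in\mA_j$. The $\alpha$-limit set of $\w$ contains a minimal set, and hence a continuity point $\w_c$. Let $\rho$ be given by Lemma \ref{le:K}(ii). Take an open neighborhood $U$ of $\w_c$ in $\W_+$ on which $\di^H(\mK_{\w'},\mK_{\w_c})<\rho/2$, and define the open subset of $\W_+\times\R^n$
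\[
 \mathcal W:=U\times\{x'\,|\;\dist(x',\mK_{\w_c})<\rho/2\}\,.
\]
It contains $\mK\cap(U\times\R^n)$. Each $(\w',x')\in\mathcal W$ satisfies $\dist(x',\mK_{\w'})<\rho$, so $\pi_s(\mathcal W)\subseteq\mK$ for all $s\ge1$ by Lemma \ref{le:K}. Choose $s\ge1$ with $\w{\cdot}(-s)\in U$. The point $\pi_{-s}(q)$ is in $\mA_j\subseteq\mK$, and hence in $\mathcal W$. Thus $\pi_s(\mathcal W)$ is an open neighborhood of $q$ contained in $\mK$. So $\mA_j$ lies in the interior of $\mK$ relative to $\W_+\times\R^n$, and fact (a) applies.

(iii) Let $\Gamma_j(t)$ be the closure of $\mR_{\eta_j}(t)$ for $t\ge0$, and $\Gamma_j(t):=\mX$ for $t<0$. These curves take values in the compact metric space of nonempty compact subsets of $\mB_{r_0}$. They are Lipschitz with constant $\eta_0+\max_{\W\times\mB_{r_0}}|F|$, because every point of $\mR_{\eta_j}(t)$ lies on an $\eta_j$-solution defined on $\R_+$ and starting in $\mX$. By the Arzel\`a--Ascoli theorem, the set $\mathcal H$ of all the curves on $\R$ with values in that space and with that Lipschitz constant is compact and metrizable for the compact-open topology. The shift is a continuous flow on $\mathcal H$.

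Let $\W'$ be the orbit closure of $\w_0':=(\w_0,\Gamma_1,\Gamma_2,\dots)$ in $\W\times\mathcal H^{\N}$, and let $F'$ be the pullback of $F$ by the first projection. Evaluating the $j$-th curve at time $0$ gives a continuous map $N_j$ on $\W'$ with $N_j(\w_0'{\cdot}t)=\Gamma_j(t)$. On this base, the fiber of $\mK_{\eta_j}$ over each $\w'\in\W'_+$ is therefore $N_j(\w')$. So \eqref{eq:cont} holds, and the proof of (ii) applies.

Finally, $\mT_{\w'}\subseteq N_j(\w')$, and $N_j$ is uniformly continuous. Given $\sigma>0$, we thus have $\dist(\mT^{[\delta]}_{\w_0'{\cdot}t},\Gamma_j(t))\le\sigma$ for small $\delta$ and large $t$. Hence the right-hand side of \eqref{eq:EI} is at most $\limsup_{t\to\infty}\dist(\mR_{\eta_j}(t),\mD_t)$ for every $j$, and so at most $E(\mD)$.
\end{proof}

\begin{remark}\label{rm:source}
Under the hypotheses of \cite[Theorem 4.2]{NOR}, Theorem \ref{th:attr}(i) gives $\mT\subseteq\mA$. So Theorem \ref{th:main}(ii) implies the first part of that theorem. Theorem \ref{th:main}(iv) and \eqref{eq:EI} give $E_f((\mA_{\hf{\cdot}t}))\le\osc\mA$, which implies the second part.
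\end{remark}

\subsection{The recurrent case}
Here $\W$ is minimal, as is the hull of a recurrent (for instance, almost periodic) map $\hf$. Every nonempty compact invariant set then projects onto $\W=\W_+$. The key point is that arbitrarily small perturbations reach all of an inflated fiber.

\begin{lemma}\label{le:fill}
Let $\W$ be minimal, and let $\mK$ be a nonempty compact invariant set with $\mK_{\w_0}\subseteq\mX$. For every $\eta>0$ there are $\delta,S>0$ such that
\[
 \mK^{[\delta]}_{\w_0{\cdot}t}\subseteq\mR_\eta(t)\qquad\text{for all $t\ge S$}\,.
\]
In particular, $\mK\subseteq\mT$ if $\mX$ is confined.
\end{lemma}
\begin{proof}
Take $r$ with $\mK\subseteq\W\times\mB_r$ and $\rho\le1$ with $(1+L_{r+1})\rho\le\eta/2$. Let $\w_c$ be a continuity point of the fiber map. Choose $a>0$ such that any two fibers over points within $2a$ of $\w_c$ are at Hausdorff distance at most $\rho$. By minimality and compactness, there is $S\ge1$ such that every $\bar\w$ satisfies $\di(\bar\w{\cdot}(-s),\w_c)<a$ for some $s\in[1,S]$. Choose $\delta$ so that, if $\di(\w,\bar\w)\le\delta$, $s\in[0,S]$ and $x\in\mB_r$, then
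\[
 \di(\w{\cdot}(-s),\bar\w{\cdot}(-s))<a\,,\qquad
 |F(\w{\cdot}(-s),x)-F(\bar\w{\cdot}(-s),x)|\le\eta/2\,.
\]

Let $t\ge S$ and $(\bar\w,\bar x)\in\mK$ with $\di(\w_0{\cdot}t,\bar\w)\le\delta$, and take $s\in[1,S]$ for $\bar\w$ as above. For $t'\in[t-s,t]$, let $y(t')$ be the second component of $\pi_{t'-t}(\bar\w,\bar x)$. Then $y$ is an $(\eta/2)$-solution over $\w_0$, and $y(t)=\bar x$. The points $\bar\w{\cdot}(-s)$ and $\w_0{\cdot}(t-s)$ are within $2a$ of $\w_c$, so $y(t-s)$ is within $\rho$ of some $x'\in\mK_{\w_0{\cdot}(t-s)}$. By invariance, $x'=z(t-s,\hat x)$ for some $\hat x\in\mK_{\w_0}$. Lemma \ref{le:basic}(iii) provides an $\eta$-solution on $[t-s,t]$ from $x'$ to $\bar x$. Hence $\bar x\in\mR_\eta(t)$.

The last assertion follows by taking $t_k\to\infty$ with $\w_0{\cdot}t_k\to\bar\w$.
\end{proof}

\begin{theorem}\label{th:rec}
Let $\W$ be minimal, and let $\mA$ be a nonempty compact invariant set.
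\begin{itemize}
\item[\rm(i)] $\mA$ is a local attractor if and only if every $f\in\mF$ tracks its inflated fibers from each point of some neighborhood of $\mA_{\w_0}$.
\end{itemize}
Assume now that $\mA$ is a local attractor.
\begin{itemize}
\item[\rm(ii)] If $\mA$ captures the compact set $\mX\supseteq\mA_{\w_0}$, then $\mT=\mA$, and \eqref{eq:EI} is an equality for every family $\mD$. In particular,
\[
 \max_{f\in\mF}E_f\big((\mA_{\w_0{\cdot}t})\big)=\osc\mA\,,
\]
and the maximum is attained for generic forcing.
\item[\rm(iii)] The fibers of $\mA$ are tracked without inflation, by every $f\in\mF$ and from every point captured by $\mA$, if and only if the fiber map is continuous. If it is not, there is a point $\hat x\in\mA_{\w_0}$ from which this tracking fails for generic forcing.
\end{itemize}
\end{theorem}
\begin{proof}
(i) A local attractor captures a neighborhood of $\mA_{\w_0}$, so the {\em only if\/} part follows from Theorems \ref{th:attr}(i) and \ref{th:main}(ii).

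Conversely, let $\mX$ be a compact neighborhood of $\mA_{\w_0}$ from each of whose points the tracking holds, and let $\hat x\in\mX$. Taking $f=\hf$, we see that $z(t,\hat x)$ exists on $\R_+$. For $f=\hf+p$ with $p\in\mP$, Lemma \ref{le:basic}(ii) and \eqref{eq:small} show that $x_\ep(t,\hat x)\to z(t,\hat x)$ uniformly on bounded intervals. Together with the tracking, this bounds $x_\ep(t,\hat x)$ on $\R_+$ uniformly for small $\ep$. By Theorem \ref{th:main}(i) and (iii), $\hat x$ is confined and $\mT^{\hat x}\subseteq\mA$. Lemmas \ref{le:point} and \ref{le:fill} then show that $\mX$ is confined and $\mT=\mA$.

By Theorem \ref{th:attr}(ii), $\mA$ is the intersection of a decreasing sequence of local attractors $\mA_j$. Their fibers over $\w_0$ are compact and decrease to $\mA_{\w_0}$, so $(\mA_j)_{\w_0}\subseteq\mX$ for some $j$. Lemma \ref{le:fill} gives $\mA_j\subseteq\mT=\mA$. Hence $\mA=\mA_j$ is a local attractor.

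(ii) Theorem \ref{th:attr}(i) and Lemma \ref{le:fill} give $\mT=\mA$, and the lemma also gives the inequality opposite to \eqref{eq:EI}. In view of Theorem \ref{th:main}(iv), it remains to check that
\[
 \lim_{\delta\to0^+}\limsup_{t\to\infty}\,\dist\big(\mA^{[\delta]}_{\w_0{\cdot}t},\mA_{\w_0{\cdot}t}\big)=\osc\mA\,.
\]
The inequality $\le$ is clear. Given $\w\in\W$ and $\delta>0$, take $t_k\to\infty$ with $\w_0{\cdot}t_k\to\w$. Then $\mA_\w^{[\delta]}\subseteq\mA^{[2\delta]}_{\w_0{\cdot}t_k}$ for large $k$, and $\dist(\mA_{\w_0{\cdot}t_k},\mA_\w)\to0$ by upper semicontinuity. Hence
\[
 \dist\big(\mA_\w^{[\delta]},\mA_\w\big)\le\limsup_{t\to\infty}\,\dist\big(\mA^{[2\delta]}_{\w_0{\cdot}t},\mA_{\w_0{\cdot}t}\big)\,,
\]
and we take the supremum in $\w$ and let $\delta\to0^+$.

(iii) If $\osc\mA=0$ and $\mA$ captures $\hat x$, apply (ii) to $\mX=\mA_{\w_0}\cup\{\hat x\}$. If $\osc\mA>0$, apply (ii) to $\mX=\mA_{\w_0}$. Lemma \ref{le:point} provides $\hat x\in\mA_{\w_0}$ with $E^{\hat x}((\mA_{\w_0{\cdot}t}))>0$, and Theorem \ref{th:main}(iv) completes the proof.
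\end{proof}

For instance, the attractor of \cite[Example 5.4]{NOR} has fibers $[-\mathfrak u(\w),\mathfrak u(\w)]$ over a minimal base, and $\mathfrak u$ vanishes on a dense set. So its generic error without inflation, for $\mX=\mA_{\w_0}$, is exactly $\max\mathfrak u$.

\section{Scope and optimality of the results}\label{sec:5}
The first example shows that Theorem \ref{th:main} applies where the results of \cite{NOR} do not. It also shows that Theorem \ref{th:attr}(ii) is false on a general hull, so that an extension is needed in Theorem \ref{th:attr}(iii).

\begin{example}\label{ex:noattr}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The map $\zeta(t):=\sum_{k\ge1}(-1)^{k+1}\chi(t-k^2)$ switches between $0$ and $1$ after longer and longer pauses. Put $\beta(w):=\max(0,-\cos2\pi w)$ and
\[
 g(t,w):=-\Big(\beta(w)+\frac1{1+|t|}\Big)\sin2\pi w\,,\qquad
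 \hf(t,z):=\zeta'(t)+g(t,z-\zeta(t))\,.
\]
The change $w=z-\zeta(t)$ takes \eqref{eq:av} to $w'=g(t,w)$ and preserves $\eta$-solutions.

Let $\mX=\{0\}$ and $\mathcal J_t:=\zeta(t)+[-1/4,1/4]$. If $1/4<a<1/2$ and $\eta<\beta(a)\sin2\pi a$, no $\eta$-solution $w$ starting at $0$ leaves $[-a,a]$. So $\mX$ is confined. On the other hand, once $1/(1+t)\le\eta/2$, every curve $w$ in $[-1/4,1/4]$ with speed at most $\eta/2$ is an $\eta$-solution. So $\mathcal J_t\subseteq\mR_\eta(t)$ for large $t$. Therefore
\[
 E(\mD)=\limsup_{t\to\infty}\,\dist(\mathcal J_t,\mD_t)\,.
\]
By Theorem \ref{th:main}(iv), every $f\in\mF$ tracks $(\mathcal J_t)$, and every family tracked by all $f\in\mF$ asymptotically contains it.

There is no local attractor over the hull, nor over $\W_+$. Indeed, let $g_0(z):=-\beta(z)\sin2\pi z$. The hull consists of the shifts of $\hf$, the fixed point $g_0\in\W_+$, and the shifts of the maps $\w_\pm(t,z):=\pm\chi'(t)+g_0(z\mp\chi(t))$, which also belong to $\W_+$. Every orbit closure contains $g_0$. So an attractor would have a nonempty compact invariant fiber over $g_0$, whose maximum $e$ is a zero of $g_0$. The orbit $t\mapsto(\w_+{\cdot}t,e+\chi(t))$ goes from $(g_0,e)$ to $(g_0,e+1)$. By fact (b), $e+1$ belongs to that fiber, a contradiction.

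The hypotheses of \cite[Theorem 6.2 and Corollary 6.4]{NOR} also fail. Both require an invariant family of compact sets $(\mathcal S_t)$ which attracts its neighborhoods of some fixed radius, uniformly in the initial time. The map $m(t):=\max\mathcal S_t-\zeta(t)$ would solve $w'=g(t,w)$. So either it is a constant in $1/2+\mathbb Z$, or it tends to an integer $k$. In the first case, the solutions slightly above it move away. In the second case, $|g(t,w)|\le1/(1+t)$ for $|w-k|\le1/4$. Hence a small fixed distance above $m(t^*)$ decreases by at most $2T/(1+t^*)$ during $[t^*,t^*+T]$ when $t^*$ is large, and the attraction is not uniform.
\end{example}

The second example shows that the equivalences in Theorem \ref{th:rec}(i) and (iii) fail over every flow for which $\W_+$ is not minimal.

\begin{example}\label{ex:nonmin}
Let $\W$ be any compact metric flow and $\w_0$ a point whose $\w$-limit set $\W_+$ is not minimal. Take a minimal set $M\subset\W_+$ and define
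\[
 F(\w,x):=-x\,\big((x^2-1)(x^2-4)+\lambda\dist(\w,M)\big)\,,\qquad \hf(t,x):=F(\w_0{\cdot}t,x)\,,
\]
with $\lambda>0$. There is a global attractor $\mA\subseteq\W\times[-2,2]$ which contains $\W\times\{0\}$ and $M\times[-2,2]$.

Since $\W_+\ne M$, there are $c>0$ and $t_k\to\infty$ with $\int_{t_k}^{t_k+1}\dist(\w_0{\cdot}t,M)\,dt\ge c$. Choose $\lambda$ with $3e^{9/4-\lambda c}<1/2$. Every solution of \eqref{eq:av} satisfies $|z(t_k)|\le3$ for large $k$. Since $(x^2-1)(x^2-4)\ge-9/4$, it then satisfies $|z(t_k+1)|<1/2$. On $[-1/2,1/2]$ we have $xF(\w,x)\le-2x^2$. So all the solutions tend to $0$, and $\W_+\times\{0\}$ is a limit attractor which captures every point. By Theorems \ref{th:attr}(i) and \ref{th:main}(ii), every $f\in\mF$ tracks the constant family $\{0\}$ from every point.

Thus the fibers of $\mA$ are tracked without inflation. But the fiber map is discontinuous on $M$, because $\mA_{\w_0{\cdot}t}\to\{0\}$. Likewise, the compact invariant set $(\W\times\{0\})\cup(M\times\{1\})$ is tracked from every point. But it is not a local attractor, because the solutions over $M$ which start slightly above $1$ tend to $2$.
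\end{example}

\begin{remark}
The uniformity in $\tau$ required in {\bf f3} cannot be dropped. Let $f=-x+p(\tau)$ with $p$ bounded and continuous, and suppose that $|x_\ep(t,0)|\le\sigma$ for $t\ge t_0$. Integrating the equation over $[t,t+1]$, we see that the mean of $p$ over any interval of length $1/\ep$ beyond $t_0/\ep$ has norm at most $3\sigma$. A long interval is a union of such intervals, up to a part of bounded length. So tracking $\{0\}$ forces the means of $p$ to tend to $0$ uniformly in $\tau$.
\end{remark}

\section{Tracking the chain recurrent set}\label{sec:6}
The set $\mT$ may contain orbits which a solution traverses only once, at a time that depends on $\ep$. For example, if $\W$ is a point, $\hf=z-z^3$ and $\mX=\{0\}$, then $\mT=[-1,1]$, whereas its chain recurrent set is $\{-1,0,1\}$. Such orbits can be discarded if the initial transient $[0,t_0]$ is replaced by a bounded number of transients.

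\begin{theorem}\label{th:chain}
Let $\mX$ be confined, and let $\mC$ be the set of points which are chain recurrent in $\mT$.
\begin{itemize}
\item[\rm(i)] For all $f\in\mF$ and $\sigma>0$ there are $\ep_0>0$ and $N\in\N$ such that, if $0<\ep<\ep_0$ and $\hat x\in\mX$, then the set
\[
 \big\{t\ge0\,\big|\;\dist\big((\w_0{\cdot}t,x_\ep(t,\hat x)),\mC\big)\ge\sigma\big\}
\]
is covered by $N$ intervals of length $1$. In particular, it is bounded.
\item[\rm(ii)] If $\W_+$ is minimal, then for generic forcing every compact set which can replace $\mC$ in {\rm(i)} contains $\mC$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Suppose that the assertion fails. Then there are $\ep_k\to0$ and $\hat x_k\in\mX$ whose exceptional sets contain $k$ times at mutual distances at least $1$. By Proposition \ref{pr:upper}, $x_{\ep_k}(\cdot,\hat x_k)$ is uniformly within $\eta_k$ of an $\eta_k$-solution $y_k$ starting in $\mX$, with $\eta_k\to0$. Put $P_k(t):=(\w_0{\cdot}t,y_k(t))$.

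For each $m$, cover $\W\times\mB_{r_0}$ by finitely many sets of diameter at most $1/m$. If $k$ is large, one of them contains $P_k(t)$ for $2m+1$ of those times. The middle one $s$ and the last one $t$ satisfy $s\ge m$ and $t-s\ge m$. So, along a subsequence, there are exceptional times $s_k<t_k$ such that $s_k\to\infty$, $t_k-s_k\to\infty$, and $P_k(s_k)$ and $P_k(t_k)$ have a common limit $q$. Then $q\in\mT$ and $\dist(q,\mC)\ge\sigma$.

Given $\delta,T>0$, divide $[s_k,t_k]$ into intervals with lengths in $[T,2T]$. Replace the value of $P_k$ at each interior division time by a nearest point of $\mT$, and its two end values by $q$. By \eqref{eq:near}, the errors tend to $0$ uniformly as $k\to\infty$. Lemma \ref{le:basic}(i), with $\mN=\mT$, shows that for large $k$ these points form a $(\delta,T)$-chain from $q$ to $q$. So $q\in\mC$, a contradiction.

(ii) Let $\mO\subset\W\times\R^n$ be an open set containing a point $q=(\w,x)\in\mC$. We claim that, for all $\eta>0$ and $N\in\N$, some $\eta$-solution $y$ starting in $\mX$ satisfies $(\w_0{\cdot}t,y(t))\in\mO$ at $N$ times with mutual distances at least $2$. The curves with this property form an open set. So, granting the claim, we can apply Proposition \ref{pr:lower} for all $N$ and all the members $\mO$ of a countable basis which meet $\mC$. This proves (ii): if a compact set does not contain $\mC$, then one of these sets $\mO$ is at positive distance from it, and $N+1$ visits to $\mO$ cannot be covered by $N$ intervals of length $1$.

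To prove the claim, let $\mM$ be the chain component of $q$ in $\mT$, which projects onto $\W_+$. We first show that, for each $(\w',x')\in\mM$, there is an $(\eta/3)$-solution $y$ over $\w'$ with $y(0)=x'$ such that $(\w'{\cdot}t,y(t))$ visits $\mO$ at a time $t\ge2$ and ends in $\mM$.

By Theorem \ref{th:attr}(ii), $\mM$ lies in a limit attractor. Hence Theorem \ref{th:attr} applies to the base $(\W_+,\w',F)$ and the initial set $\{x'\}$. This set is confined, and the corresponding set $\mT'$ is an intersection of limit attractors which capture it. Each of them contains the $\w$-limit set of $(\w',x')$, so it meets $\mM$, and by fact (c) it contains $\mM$. Thus $q\in\mT'$. That is, there are $(\eta/3)$-solutions over $\w'$ starting at $x'$ whose endpoints are arbitrarily close to $q$, at arbitrarily large times.

Take $\rho\le1$ with $(1+L_{r_0+1})\rho\le\eta/3$. Take also an open set $U\ne\emptyset$ of $\W_+$ over which any two fibers of $\mM$ are at Hausdorff distance less than $\rho/2$, and $s\ge0$ with $\w{\cdot}s\in U$. An endpoint close enough to $q$ lies in $\mO$, and its image $(\w'',x'')$ by $\pi_s$ satisfies $\w''\in U$ and $\dist(x'',\mM_{\w''})\le\rho$. Lemma \ref{le:basic}(iii) then joins $x''$ to an orbit in $\mM$ in one unit of time, by an $(\eta/3)$-solution. This completes the construction of $y$.

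Starting at $q$ and concatenating $N$ such curves, we obtain an $(\eta/3)$-solution $y$ over $\w$ on an interval $[0,S]$, with $y(0)=x$. It visits $\mO$ at times $s_1\ge2$ and $s_{i+1}\ge s_i+2$, for $i<N$. Since $q\in\mT$, there are $t>0$ and $y_0\in\mR_\eta(t)$ with $(\w_0{\cdot}t,y_0)$ as close to $q$ as we wish. If it is close enough, then $y(\cdot-t)$ is a $(2\eta/3)$-solution over $\w_0$ on $[t,t+S]$, and $(\w_0{\cdot}(t+s_i),y(s_i))\in\mO$ for all $i$. Moreover, Lemma \ref{le:basic}(iii) modifies it on $[t,t+1]$ into an $\eta$-solution starting at $y_0$. Appending this curve to an $\eta$-solution from $\mX$ to $y_0$ proves the claim.
\end{proof}

\end{document}
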